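\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\tF}{\widetilde{\mathscr{F}}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\jj}{{\boldsymbol{j}}}
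\newcommand{\ww}{{\boldsymbol{w}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Dim}{\mathbf{Dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of categorification in Borcherds-Cartan type]
{A short proof of the categorification theorem for quantum groups of Borcherds-Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KLR algebra, quiver with loops, canonical basis, cyclotomic quotient}
\subjclass[2020]{17B37, 17B67, 16G20}

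\begin{document}

\begin{abstract}
Kang, Kim and Tong attached Khovanov-Lauda-Rouquier algebras $R$ to any quiver, loops allowed. They proved that $K_0(R)$ is the integral form of a half quantum group $U^-$, that the self-dual indecomposable projectives form its canonical basis, and that the cyclotomic quotient $R^\La$ categorifies $V(\La)$. We give a short proof of all three statements. The two hardest steps, the geometric realization of $R$ and the exactness of cyclotomic induction, both become dimension counts.
\end{abstract}

\maketitle

\section*{Introduction}

The {\it KLR algebras} of Khovanov-Lauda \cite{KL1,KL2} and Rouquier \cite{Rou1} lift one half of a quantum Kac-Moody algebra to a category of graded projective modules. In symmetric type, Varagnolo-Vasserot \cite{VV} and Rouquier \cite{Rou2} identified the indecomposable objects with the canonical basis. Kang-Kashiwara \cite{KK} and Webster \cite{Web} obtained the integrable highest weight modules from the cyclotomic quotients.

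These results were extended to quivers with loops in \cite{KOP,KKO,KKP}, provided that no vertex carries exactly one loop. Kang, Kim and Tong \cite{KKT} removed this condition by using a quantum group with infinitely many generators at each such vertex. Their theorem has three parts: there is a bialgebra isomorphism
$$\Ga:{}_\A U^-\xrightarrow{\ \sim\ }K_0(R);$$
it takes the canonical basis to the self-dual indecomposable projectives; and $K_0(R^\La)_{\Q(q)}\cong V(\La)$ for every dominant $\La$. Our aim is a simpler proof of all three parts, for every quiver. They are Theorems \ref{A}, \ref{B} and \ref{C} below.

We begin with $\Ga$. A single lemma on projective modules shows that $K_0(R)$ is generated by its one-vertex parts, and it also yields the Serre relations. This replaces the diagrammatic calculus, the character theory and the ordering of simple modules used in \cite{KKT}. The lemma is a pared-down form of the descending induction of \cite[Chapter 10]{Lus} and \cite[\S3.2]{KL1}. Serre relations were studied through the adjoint action by Vera \cite{Vera}.

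Next we identify $R(\nu)$ with the Ext algebra $\R_\nu$ of the Lusztig sheaves. The proof in \cite{KKT} quotes the presentation of $\R_\nu$ from \cite{KKP}, which is obtained by equivariant localization. We use the same stratification and correspondences as \cite{VV,Rou2,KKP}, but we take only two facts from them: $\R_\nu$ is no larger than $R(\nu)$, and its image in the endomorphisms of a polynomial space contains $R(\nu)$. Faithfulness, generation and the relations follow at once. One more correspondence, a case of the partial resolutions of \cite{BM}, replaces the Springer correspondence and the comparison of the two induction products.

Finally we treat $R^\La$. Here \cite{KKT} adapts and then iterates the arguments of \cite[\S\S4--5]{KK}. These rest on the exact sequence of Kang and Kashiwara,
$$0\to R(i)\circ M\to M\circ R(i)\to\F_i^\La M\to0,$$
in which the difficult point is injectivity. We observe that the first two terms are free of the same rank over $\C[t]$ and that the third is torsion, so injectivity is automatic. At a vertex with one loop the sequence extends to a filtration, similar to the standard filtrations of \cite{Web}. Kang and Kashiwara point out that their sequence lifts the formula for $E_i$ on a highest weight module. We use this to read off the $U$-action directly. We therefore do not need, and do not reprove, the commutation isomorphisms between functors that are intermediate steps in \cite{KKT}.

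No result of \cite{KKT}, \cite{KKP} or \cite{KK} is assumed. Besides standard facts on graded algebras and equivariant sheaves, we use two background theorems, both of which are also used in \cite{KKT}: the nondegeneracy of the bilinear form on $U^-$, and the decomposition theorem.

\section{\textbf{The quantum group and its canonical basis}}

\subsection{The algebra $U^-$}\

Fix a finite quiver with vertex set $I$ and with $h_{ij}$ arrows from $i$ to $j$, where $i=j$ is allowed. Put
$$a_{ij}=i\cdot j=2\delta_{ij}-h_{ij}-h_{ji},$$
and extend $\cdot$ bilinearly to $\Z[I]$. Let $I^+$, $I^0$, $I^-$ be the sets of vertices with $a_{ii}=2$, $a_{ii}=0$, $a_{ii}<0$, and let
$$\II=\big((I^+\sqcup I^-)\times\{1\}\big)\sqcup\big(I^0\times\Z_{>0}\big).$$
We write $i$ for $(i,1)$. A {\it word} is a sequence $\ww=(i_1,n_1)\cdots(i_t,n_t)$ in $\II$. Its weight is $\nu=\sum n_ki_k$, of height $\hgt\nu=\sum n_k$. The words of weight $\nu$ with all $n_k=1$ form the set $\Seq(\nu)$.

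The $\Q(q)$-algebra $U^-$ has generators $F_{in}$ of weight $|F_{in}|=ni$, for $(i,n)\in\II$, and relations
\begin{equation}\label{rel}
\begin{aligned}
&\sum_{r+s=1-na_{ij}}(-1)^sF_i^{(r)}F_{jn}F_i^{(s)}=0&&(i\in I^+,\ j\ne i),\\
&F_{in}F_{jm}=F_{jm}F_{in}&&(a_{ij}=0).
\end{aligned}
\end{equation}
Here $F_i^{(r)}=F_i^r/[r]!$ with the balanced quantum factorial. We set $F_{i0}=1$ and $F_\ww=F_{i_1n_1}\cdots F_{i_tn_t}$. Let $\A=\Z[q,q^{-1}]$. The integral form ${}_\A U^-$ is generated over $\A$ by all $F_{in}$ and by the $F_i^{(r)}$ with $i\in I^+$.

Give $U^-\ot U^-$ the product $(x'\ot x'')(y'\ot y'')=q^{-|x''|\cdot|y'|}x'y'\ot x''y''$. The coproduct is the algebra map with $\rho(F_{in})=\sum_{a+b=n}F_{ia}\ot F_{ib}$. There is a unique symmetric form on $U^-$ for which distinct weights are orthogonal and
\begin{equation}\label{form}
\{1,1\}=1,\quad \{F_{in},F_{in}\}=\ep_n:=\prod_{k=1}^n\frac1{1-q^{2k}},\quad \{x,yz\}=\{\rho(x),y\ot z\}.
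\end{equation}

{\it This form is nondegenerate.} That is the quantum Gabber-Kac theorem for generalized Kac-Moody algebras \cite{SV}; see also \cite[\S2]{Boz}. To put $U^-$ in that setting, replace the $F_{in}$ with $i\in I^0$ by the coefficients of $\log\sum_nF_{in}z^n$. These are primitive and have nonzero norm. By the $q$-Leibniz rule the relations \eqref{rel} keep their shape, and they are those of the matrix $(nm\,a_{ij})$ indexed by $\II$.

\subsection{Lusztig sheaves}\

Let $V$ be an $I$-graded vector space of dimension $\nu$. Let $G=\prod_iGL(V_i)$, and let $\EE$ be the space of representations of the quiver on $V$. For a word $\ww$ of weight $\nu$, let $\FF_\ww$ be the variety of graded flags $W$ in $V$ with $\underline{\dim}\,W_k/W_{k-1}=n_ki_k$. Put
$$\tF_\ww=\{(x,W)\in\EE\times\FF_\ww\mid xW_k\subset W_{k-1}\text{ for all }k\},\qquad d_\ww=\dim\tF_\ww .$$
This is a vector bundle over $\FF_\ww$, and it is proper over $\EE$. Let $\LL_\ww\in D^b_G(\EE)$ be the direct image of $\C_{\tF_\ww}[d_\ww]$. It is Verdier self-dual. By the decomposition theorem \cite{BBD,BL}, it is a sum of shifts of simple perverse sheaves.

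Let $\PP_\nu$ be the set of simple perverse sheaves occurring in the $\LL_\ii$ with $\ii\in\Seq(\nu)$. Let $\QQ_\nu$ be the category of finite sums of their shifts. Let $\KK$ be the sum over $\nu$ of the split Grothendieck groups of the $\QQ_\nu$, with $q$ acting by $[1]$. Following \cite{Boz,KKT}, one identifies ${}_\A U^-$ with $\KK$ by
\begin{equation}\label{ident}
F_\ww\longmapsto[\LL_\ww],
\end{equation}
and calls $\bigsqcup_\nu\PP_\nu$ the {\it canonical basis}. The fact that \eqref{ident} defines an isomorphism of $\A$-modules is reproved in Section 3.

\section{\textbf{Categorification of $U^-$}}

\subsection{The algebra $R(\nu)$}\

Let $\hgt\nu=N$. Put $Q_{ij}(u,v)=(v-u)^{h_{ij}}(u-v)^{h_{ji}}$ for $i\ne j$. Put $Q_{ii}=0$ for $i\in I^+$, and $Q_{ii}(u,v)=(-(u-v)^2)^{h_{ii}-1}$ otherwise. Write $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$.

The algebra $R(\nu)$ of \cite{KKT} is generated by the commutative algebra
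$$\Pol_\nu=\bigoplus_{\ii\in\Seq(\nu)}\C[x_1,\dots,x_N]1_\ii,$$
in which the $1_\ii$ are orthogonal idempotents with sum $1$, and by $\tau_1,\dots,\tau_{N-1}$. The relations are $\tau_k1_\ii=1_{s_k\ii}\tau_k$, $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$, and the following, where $i=i_k$, $j=i_{k+1}$ and $f$ is a polynomial:
\begin{gather}
\tau_k^21_\ii=Q_{ij}(x_k,x_{k+1})1_\ii,\label{R1}\\
(\tau_kf-(s_kf)\tau_k)1_\ii=\begin{cases}(\partial_kf)1_\ii&\text{if }i=j\in I^+,\\0&\text{otherwise,}\end{cases}\label{R2}\\
\begin{aligned}
&(\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1})1_\ii\\
&\qquad=\begin{cases}\dfrac{Q_{ij}(x_k,x_{k+1})-Q_{ij}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}1_\ii&\text{if }i=i_{k+2}\in I^+,\\0&\text{otherwise.}\end{cases}
\end{aligned}\label{R3}
\end{gather}
The grading is given by $\deg x_k=2$ and $\deg\tau_k1_\ii=-a_{ij}$. As usual we picture $x_k$ as a dot and $\tau_k$ as a crossing of labelled strands. Let $\psi$ be the anti-involution fixing the generators. For $\om\in S_N$, define $\tau_\om$ by choosing a reduced expression. We write $R$ for $R(\nu)$ when the weight is clear.

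\begin{lemma}\label{basis}
For any choice of reduced expressions, the elements $\tau_\om x_1^{c_1}\cdots x_N^{c_N}1_\ii$ form a basis of $R(\nu)$. The algebra acts faithfully on $\Pol_\nu$, with $\Pol_\nu$ acting by multiplication and
\begin{equation}\label{pol}
\tau_k(f1_\ii)=\begin{cases}(\partial_kf)1_\ii&\text{if }i=j\in I^+,\\
-(x_k-x_{k+1})^{h_{ii}-1}(s_kf)1_\ii&\text{if }i=j\notin I^+,\\
(x_k-x_{k+1})^{h_{ij}}(s_kf)1_{s_k\ii}&\text{if }i\ne j.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite[Theorem 2.5]{KL1}. For the operators \eqref{pol}, all relations but \eqref{R3} are immediate. If no vertex of $I^+$ occurs twice among the three labels, each triple product in \eqref{R3} is $s_ks_{k+1}s_k$ times the same three factors, one for each pair of strands. Otherwise the middle line of \eqref{pol} does not occur, and the identity is the usual one for quivers without loops \cite[\S3.2]{Rou1}.

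Modulo products with fewer crossings, the $\tau_k$ square to zero, satisfy the braid relations and permute the variables. So the listed elements span. The operator $\tau_\om1_\ii$ is a combination of $\om$ and shorter permutations with rational functions as coefficients, and the coefficient of $\om$ is nonzero. So the listed elements act by linearly independent operators.
\end{proof}

The minus sign in \eqref{pol} is absent from \cite{KKT}. It does not change the algebra, and it is the right choice for Lemma \ref{word}.

\subsection{The Grothendieck group $K_0(R)$}\

Modules are graded and finitely generated unless we say otherwise. We write $\Dim$ for graded dimension, $M\{1\}$ for the shift that multiplies it by $q$, and $\HOM$ for the graded space of homomorphisms. The algebra $R(\nu)$ is finite over the central subalgebra of symmetric polynomials. Hence its simple modules are finite dimensional and finite in number up to shift, and their projective covers give an $\A$-basis of $K_0(R(\nu))$. Put
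$$K_0(R)=\bigoplus_\nu K_0(R(\nu)),\qquad K=\Q(q)\ot_\A K_0(R).$$

Let $1_{\nu,\nu'}$ be the identity of $R(\nu)\ot R(\nu')\subset R(\nu+\nu')$. A {\it shuffle} is a permutation that is increasing on each of the two blocks. By Lemma \ref{basis}, $R1_{\nu,\nu'}$ is free over $R(\nu)\ot R(\nu')$ on the $\tau_\om$ with $\om$ a shuffle. So the functors
$$M\circ M'=R1_{\nu,\nu'}\ot_{R(\nu)\ot R(\nu')}(M\ot M'),\qquad\Res_{\nu,\nu'}X=1_{\nu,\nu'}X$$
are exact and preserve projectives.

The same basis gives the Mackey filtration \cite[Proposition 2.18]{KL1}. Filter $\Res_{\mu,\mu'}(M\circ M')$ by the number of strands passing from $M'$ to the block $\mu$. When dots and crossings are moved along these strands, the correction terms in \eqref{R2} and \eqref{R3} lower that number. So the layers are sums of the modules induced from
$$(\Res_{\alpha,\beta}M\ot\Res_{\alpha',\beta'}M')\{-\beta\cdot\alpha'\},\qquad\alpha+\alpha'=\mu,\quad\beta+\beta'=\mu'.$$
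In particular $\Res:K\to K\ot K$ is multiplicative for the twisted product.

For a projective $P$ and any module $M$, put $\overline P=\HOM(P,R)^\psi$ and
$$(P,M)=\Dim P^\psi\ot_RM=\Dim\HOM(\overline P,M).$$
This pairing is symmetric on projectives. Associativity of tensor products gives
\begin{equation}\label{adj}
(P,M\circ M')=(\Res P,M\ot M').
\end{equation}

\subsection{Generators of $K_0(R)$}\label{rankone}\

We first describe the algebras $R(ni)$.

{\bf Case 1}: $i\in I^+$. This is the nil-Hecke algebra. Up to shift it has one indecomposable projective $P_{i^{(n)}}$, and $[R(ni)]=[n]!\,[P_{i^{(n)}}]$; see \cite[\S2.2]{KL1}.

{\bf Case 2}: $i\in I^-$. Dots and crossings have positive degree, so $R(ni)$ is the only indecomposable projective up to shift.

{\bf Case 3}: $i\in I^0$. Here $R(ni)=\C[x_1,\dots,x_n]\rtimes S_n$, with degree zero part $\C[S_n]$. So its projectives are induced from graded $\C[S_n]$-modules. Let $e_{i,n}=\frac1{n!}\sum_{\om\in S_n}\tau_\om$ and $P_{i,n}=R(ni)e_{i,n}$. By Young's rule, the permutation characters of Young subgroups span the character ring of $S_n$ over $\Z$. Hence the products of the $[P_{i,m}]$ span $K_0(R(ni))$ over $\A$.

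For every $i$ we put $e_{i,1}=1_i$, $P_{i,1}=R(i)$ and $P_{i,0}=\C$. For $(i,n)\in\II$, the module $P_{i,n}$ is $\C[x_1,\dots,x_n]$ with its permutation action. Therefore
\begin{equation}\label{gen}
\Res[P_{i,n}]=\sum_{a+b=n}[P_{i,a}]\ot[P_{i,b}],\qquad(P_{i,n},P_{i,n})=\ep_n.
\end{equation}
For a word $\ww$, put $1_\ww=e_{i_1,n_1}\ot\cdots\ot e_{i_t,n_t}$ and $P_\ww=R1_\ww=P_{i_1,n_1}\circ\cdots\circ P_{i_t,n_t}$. Since $\psi$ fixes $1_\ww$, we have $\overline{P_\ww}\cong P_\ww$.

Let $1_{*,ni}\in R(\nu)$ be the sum of the $1_\ii$ such that $\ii$ ends in $i^n$. For a simple module $L$, let $\vep_i(L)$ be the largest $n$ with $1_{*,ni}L\ne0$.

\begin{lemma}\label{key}
Let $P$ be the projective cover of a simple $R(\nu)$-module $L$. If $\vep_i(L)>0$, then
$$[P]\in\sum_{n\ge1}K_0(R(\nu-ni))\cdot K_0(R(ni)).$$
\end{lemma}

\begin{proof}
Let $n=\vep_i(L)$, $e=1_{*,ni}$, $e'=1_{*,(n+1)i}$ and $B=R(\nu-ni)\ot R(ni)$. A shuffle $\om\ne1$ moves the last strand of the first block into the last $n$ positions. In $e\tau_\om e$ that strand must have label $i$, so $e\tau_\om e=e\tau_\om e'$. Hence
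$$eRe=B+eRe'Re.$$
If $L'$ is simple and $\vep_i(L')=n$, then $eL'$ is a simple $eRe$-module that determines $L'$, and $eRe'Re$ kills it. So $eL'$ is simple over $B$, and as a $B$-module it still determines $L'$.

Let $P'\ot P''$ be the projective cover of the $B$-module $eL$. Since
$$\HOM(P'\circ P'',L')=\HOM_B(P'\ot P'',eL'),$$
the module $P'\circ P''$ is the sum of $P$ and of projective covers of simples $L'$ with $\vep_i(L')>n$. We conclude by descending induction on $n$.
\end{proof}

If $\nu\ne0$, every simple module has $\vep_i>0$ for some $i$. Induction on the height and the three cases above now give the following.

\begin{corollary}\label{onto}
The $\A$-algebra $K_0(R)$ is generated by the $[P_{i,n}]$ with $(i,n)\in\II$ and the $[P_{i^{(n)}}]$ with $i\in I^+$.
\end{corollary}

\subsection{Serre relations and the isomorphism $\Ga$}\

For $x\in K$ with $\Res x=\sum x'\ot x''$, put
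$$r_{in}(x)=\sum(x'',P_{i,n})\,x',\qquad l_{in}(x)=\sum(x',P_{i,n})\,x''.$$

\begin{proposition}\label{serre}
The classes $[P_{i,n}]$ satisfy the relations \eqref{rel}.
\end{proposition}

\begin{proof}
Let $a_{ij}=0$. The crossing of $n$ strands labelled $i$ with $m$ strands labelled $j$ has degree $0$. It is invertible by \eqref{R1}, and it conjugates $e_{i,n}\ot e_{j,m}$ to $e_{j,m}\ot e_{i,n}$ by \eqref{R3}. This gives the second relation.

Now let $i\in I^+$, $j\neq i$ and $m=1-na_{ij}$. Write $\theta=[R(i)]$ and $r=r_{i1}$. Since $\Res$ is multiplicative,
$$r(xy)=x\,r(y)+q^{-i\cdot|y|}r(x)\,y,\qquad r(\theta)=\ep_1.$$
So the operator $\ad(y)=\theta y-q^{-i\cdot|y|}y\theta$ preserves $\ker r$. By the $q$-binomial theorem,
$$S:=\sum_{s=0}^m(-1)^s\theta^{(m-s)}[P_{j,n}]\theta^{(s)}=\frac{\ad^m[P_{j,n}]}{[m]!}\in\ker r.$$
Moreover $\ker r\cap K\theta=0$. Indeed, if $r^ky\ne0=r^{k+1}y$, then
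$$r^{k+1}(y\theta)=\ep_1(1+q^{-2}+\dots+q^{-2k})\,r^ky\ne0.$$
It remains to show that $S\in K\theta$, which is to say that $\theta^m[P_{j,n}]\in K\theta$. This is the class of a summand of $R1_\ii$, where $\ii=i^mj^n$. By Lemma \ref{key}, it suffices to show that $\vep_i(L)=0$ forces $1_\ii L=0$.

Let $J$ be the ideal of polynomials that kill $1_\ii L$. Carry the $m$-th strand to the far right and back. This acts by zero when $\vep_i(L)=0$, so $J$ contains
$$g=\prod_{k=1}^nQ_{ij}(x_m,x_{m+k}).$$
For $k<m$, the element
\begin{equation}\label{sk}
\mathsf s_k=(1-(x_k-x_{k+1})\tau_k)1_\ii
\end{equation}
acts as $s_k$ in \eqref{pol}. Hence $\mathsf s_k^2=1_\ii$ and $\mathsf s_kf\mathsf s_k=(s_kf)1_\ii$. So $J$ is stable under $s_k$, and then under $\partial_k$ by \eqref{R2}; this observation is from \cite[\S4.1]{KK}. As a polynomial in $x_m$, $g$ has degree $m-1$ and leading coefficient $\pm1$. Thus $J$ contains $\partial_1\cdots\partial_{m-1}g=\pm1$.
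\end{proof}

\begin{theorem}\label{A}
The assignment $F_{in}\mapsto[P_{i,n}]$ defines an isomorphism of twisted bialgebras $\Ga:{}_\A U^-\to K_0(R)$.
\end{theorem}

\begin{proof}
Proposition \ref{serre} gives an algebra map $\Ga:U^-\to K$. It respects coproducts by \eqref{gen}. By \eqref{adj} and \eqref{gen}, the pull-back of $(\ ,\ )$ satisfies \eqref{form}. It is therefore the nondegenerate form $\{\ ,\ \}$, so $\Ga$ is injective. By Corollary \ref{onto}, $\Ga({}_\A U^-)=K_0(R)$.
\end{proof}

\section{\textbf{Geometric realization of $R$}}

This section proves the second part of the theorem.

\begin{theorem}\label{B}
The map $\Ga$ sends the canonical basis bijectively to the classes of self-dual indecomposable projective modules.
\end{theorem}

\subsection{The Ext algebra}\

Fix $\nu$ of height $N$. Put $\LL=\bigoplus_{\ii\in\Seq(\nu)}\LL_\ii$ and $\R_\nu=\Ext^*_G(\LL,\LL)$. This algebra acts on
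$$H_G^*(\EE,\LL)=\bigoplus_\ii H_G^*(\tF_\ii)=\Pol_\nu,\qquad x_k=c_1(W_k/W_{k-1}),$$
where we ignore the grading. We use two standard facts; see \cite[\S8.6]{CG}, and \cite[\S1]{VV} for the equivariant setting.
\begin{itemize}
\item[(G1)] The space $\Ext_G^m(\LL_\ii,\LL_\jj)$ is the equivariant Borel-Moore homology of $\tF_\ii\times_\EE\tF_\jj$ in degree $d_\ii+d_\jj-m$.
\item[(G2)] Let $Z$ be a smooth connected $G$-variety with proper $G$-maps $p:Z\to\tF_\ww$ and $p':Z\to\tF_{\ww'}$ over $\EE$. Adjunction gives a morphism $p'_*p^*:\LL_\ww\to\LL_{\ww'}[d_\ww+d_{\ww'}-2\dim Z]$. On cohomology it is pull-back followed by the Gysin map.
\end{itemize}

\begin{proposition}\label{ext}
There is an isomorphism of graded algebras $\R_\nu\cong R(\nu)$ compatible with the actions on $\Pol_\nu$.
\end{proposition}

\begin{proof}
{\it Step 1: $\Dim\R_\nu\le\Dim R(\nu)$, coefficient by coefficient.}
The $G$-orbits on $\FF_\ii\times\FF_\jj$ are indexed by the $\om\in S_N$ with $\om\ii=\jj$. The part $Z_\om$ of $\tF_\ii\times_\EE\tF_\jj$ above an orbit is a vector bundle over that orbit. The stabilizer of a point of the orbit retracts onto a maximal torus, so $\Dim H_G^*(Z_\om)=(1-q^2)^{-N}$.

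Choose a homogeneous basis of $V$ adapted to both flags, and count matrix entries. Take $a<b$ and put $i=i_a$, $j=i_b$. If $\om(a)<\om(b)$, this pair contributes $\delta_{ij}+h_{ji}$ to each of $d_\ii$, $d_\jj$ and $\dim Z_\om$. Otherwise it contributes $\delta_{ij}+h_{ji}$, $\delta_{ij}+h_{ij}$ and $2\delta_{ij}$ respectively. Hence
\begin{equation}\label{deg}
d_\ii+d_\jj-2\dim Z_\om=-\sum_{a<b,\ \om(a)>\om(b)}i_a\cdot i_b=\deg\tau_\om1_\ii.
\end{equation}
By (G1), the long exact sequences of the stratification, and Lemma \ref{basis},
$$\Dim\R_\nu\le\sum_{\ii,\om}\frac{q^{\deg\tau_\om1_\ii}}{(1-q^2)^N}=\Dim R(\nu).$$

{\it Step 2: each generator of $R(\nu)$ acts on $\Pol_\nu$ as an element of $\R_\nu$ of the same degree.}
For $1_\ii$ and $x_k$, take the projection to $\LL_\ii$ and the Chern class. For $\tau_k1_\ii$, put $i=i_k$ and $j=i_{k+1}$, and let
$$Z=\{(x,W,W')\in\tF_\ii\times_\EE\tF_{s_k\ii}\mid W_l=W'_l\text{ for }l\ne k,\ \ xW_{k+1}\subset W_{k-1}\}.$$
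This is the closure of $Z_{s_k}$, and it is a vector bundle over a smooth projective variety. By \eqref{deg}, the morphism $p'_*p^*$ has degree $\deg\tau_k1_\ii$.

The image of $p'$ is the subbundle of $\tF_{s_k\ii}$ on which the $h_{ij}$ maps $W'_{k+1}/W'_k\to W'_k/W'_{k-1}$ induced by $x$ vanish. Its class is $(x_k-x_{k+1})^{h_{ij}}$. If $i\ne j$, then $p'$ is an isomorphism onto this image, and it interchanges the $k$-th and $(k+1)$-st line bundles. If $i=j$, it is a $\mathbb P^1$-bundle over the image. So, up to sign, $p'_*p^*$ acts as
$$(x_k-x_{k+1})^{h_{ij}}s_k\quad(i\ne j),\qquad(x_k-x_{k+1})^{h_{ii}}\partial_k\quad(i=j).$$
This is $\tau_k1_\ii$ unless $i=j\notin I^+$. In that case it is $\tau_k1_\ii$ plus the polynomial $(x_k-x_{k+1})^{h_{ii}-1}1_\ii$, which has the same degree and can be subtracted.

{\it Step 3.} Regard $R(\nu)$ as a subalgebra of $\End\Pol_\nu$. By Step 2, the image of $(\R_\nu)_m$ in $\End\Pol_\nu$ contains $R(\nu)_m$. By Step 1, $\dim(\R_\nu)_m\le\dim R(\nu)_m<\infty$. So $(\R_\nu)_m$ maps bijectively onto $R(\nu)_m$ for every $m$.
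\end{proof}

\subsection{The sheaves $\LL_\ww$}\

We now identify $\R_\nu$ with $R(\nu)$. Let $\ww$ be a word of weight $\nu$, and let $\ii$ be obtained from it by expanding each letter $(i,n)$ into a block $i^n$.

\begin{lemma}\label{word}
The image of the idempotent $1_\ww$ on $\LL_\ii$ is isomorphic to $\LL_\ww$.
\end{lemma}

\begin{proof}
Let $S_\ww\subset S_N$ be the Young subgroup of the blocks. Let $\Delta=\prod(x_a-x_b)$, over the pairs $a<b$ in a common block, and let $c$ be the number of these pairs.

Put $Z=\tF_\ww\times_{\FF_\ww}\FF_\ii$. The projection $p:Z\to\tF_\ww$ is a flag bundle of relative dimension $c$. A block of size greater than one sits at a vertex with exactly one loop. Hence the inclusion $\iota:Z\to\tF_\ii$ is that of a subbundle of codimension $c$ and class $\Delta$. By (G2) we get morphisms of degree zero
$$\alpha=\iota_*p^*:\LL_\ww\to\LL_\ii,\qquad\beta=p_*\iota^*:\LL_\ii\to\LL_\ww.$$
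On cohomology, $\alpha(f)=\pm\Delta f$ and $\beta(f)=\pm\Delta^{-1}\sum_{\om\in S_\ww}\operatorname{sgn}(\om)\,\om f$. Inside a block, $\tau_k$ acts as $-s_k$. Since $\R_\nu$ acts faithfully, $\alpha\beta=\pm|S_\ww|\,1_\ww$.

The maps $p$ and $\iota$ are defined over $\EE\times\FF_\ww$, in which $\tF_\ww$ is closed and connected. So $\beta\alpha$ is the direct image of a degree zero endomorphism of $\C_{\tF_\ww}$, and is a scalar. Evaluating on the class $1$ shows that this scalar is $\pm|S_\ww|\neq0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\

For $X\in\QQ_\nu$, let $Y(X)=\Ext_G^*(X,\LL)$. This is a projective $R(\nu)$-module, and
$$\HOM(Y(X),Y(X'))=\Ext_G^*(X',X).$$
Both claims are clear for $X=\LL$, and they pass to shifts, sums and summands. Perverse sheaves have no negative extensions, so
\begin{equation}\label{pos}
\Dim\HOM(Y(b),Y(b'))\in\delta_{bb'}+q\N[[q]]\qquad(b,b'\in\PP_\nu).
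\end{equation}
Thus the $Y(b)$ are indecomposable, and pairwise non-isomorphic even up to shift. They exhaust the indecomposable projectives up to shift, because $Y(\LL)=R(\nu)$. Hence $Y$ induces an $\A$-linear isomorphism $\KK\to K_0(R)$.

By Lemma \ref{word}, $\LL_\ww\in\QQ_\nu$ and $[Y(\LL_\ww)]=[P_\ww]=\Ga(F_\ww)$. So $Y^{-1}\Ga$ is the identification \eqref{ident}, and $\Ga$ sends the canonical basis element $b$ to $[Y(b)]$.

It remains to check self-duality. The $[P_\ww]$ span $K$, and both $P_\ww$ and $\LL_\ww$ are self-dual. So $Y$ carries Verdier duality $\mathbb D$ to the bar involution, that is, $\overline{Y(b)}\cong Y(\mathbb Db)$. By Corollary \ref{onto}, $K_0(R)$ is spanned over $\A$ by classes $[P_\ww]$ divided by products of quantum factorials. These are bar-invariant, so the bar involution is trivial modulo $q-1$. Hence $\overline{Y(b)}$ is a shift of $Y(b)$. This forces $\mathbb Db=b$, so $Y(b)$ is self-dual. No other shift of $Y(b)$ is self-dual. \qed

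\begin{remark}
With the opposite convention for the product of $\KK$, words are reversed in \eqref{ident}. The theorem is unaffected. Indeed, reflecting diagrams from left to right, with a sign for each crossing of equal labels in $I^+$, is an automorphism of $R(\nu)$ that reverses words and commutes with $\psi$.
\end{remark}

\section{\textbf{Categorification of highest weight modules}}

\subsection{The algebra $U$}\

Fix a dual weight lattice $P^\vee$ with simple coroots $h_i$ and linearly independent simple roots. We identify the simple roots with the vertices, so that $j(h_i)=a_{ij}$. The double $U$ of \cite[\S4.1]{KKT} is generated by a torus $\{q^h\mid h\in P^\vee\}$ and by elements $E_{in}$, $F_{in}$ of torus weights $ni$, $-ni$, for $(i,n)\in\II$. Each of the two families satisfies \eqref{rel}, and
\begin{equation}\label{comm}
[E_{in},F_{jm}]=\delta_{ij}\sum_{p=1}^{\min(n,m)}\gamma_pF_{i,m-p}E_{i,n-p},\qquad\sum_{p\ge0}\gamma_pz^p=\frac{\ep(K_i^{-1}z)}{\ep(K_iz)}.
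\end{equation}
Here $K_i=q^{h_i}$, $E_{i0}=1$ and $\ep(z)=\sum_{p\ge0}\ep_pz^p$. Clearing the denominator gives the recursion by which $\gamma_p$ is defined in \cite{KKT}.

Fix a dominant integral weight $\La$, and put $\La_i=\La(h_i)$. Let $V(\La)=U^-v_\La$ be the irreducible $U$-module of highest weight $\La$.

\subsection{Cyclotomic quotients}\

Let $a^\La=\sum_\ii x_1^{\La_{i_1}}1_\ii$ and $R^\La(\nu)=R(\nu)/R(\nu)a^\La R(\nu)$, with $R^\La(0)=\C$. For an $R(\nu)$-module $X$, put $X^\La=R^\La(\nu)\ot_{R(\nu)}X$. For $(i,n)\in\II$, the functors between $R^\La(\nu)$-modules and $R^\La(\nu+ni)$-modules are
$$\E_{in}^\La X=(1_\nu\ot e_{i,n})X,\qquad\F_{in}^\La M=R^\La(\nu+ni)(1_\nu\ot e_{i,n})\ot_{R^\La(\nu)}M.$$
For $n=0$ they are the identity. Note that $\F_{in}^\La M=(M\circ P_{i,n})^\La$ and $(\F_i^\La)^nM=(M\circ R(ni))^\La$.

The next proof is the usual intertwiner argument for Hecke algebras; compare \cite[Chapter 7]{Kle}.

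\begin{lemma}\label{nil}
Each $x_k$ is nilpotent on each finite dimensional $R^\La(\nu)$-module, graded or not.
\end{lemma}

\begin{proof}
This holds for $x_1$. Suppose that it holds for $x_k$ and fails for $x_{k+1}$. Then there is a nonzero vector $v=1_\ii v$ with $x_kv=0$ and $x_{k+1}v=\lambda v$, where $\lambda\ne0$. If $i_k=i_{k+1}\in I^+$, put $v'=\mathsf s_kv$, with $\mathsf s_k$ as in \eqref{sk}. Otherwise put $v'=\tau_kv$, and note that $\tau_kv'=Q_{i_ki_{k+1}}(0,\lambda)v\ne0$. In both cases $v'\ne0$ and $x_kv'=\lambda v'$, a contradiction.
\end{proof}

\subsection{The functors $\F^\La_{in}$}\

In this subsection $M$ is a finite dimensional $R^\La(\nu)$-module, $N=\hgt\nu$ and $i\in I$. Put
$$u_1=x_1^{\La_i}\tau_1\cdots\tau_N1_{\nu,ni},\qquad d=\deg u_1=2\La_i-i\cdot\nu.$$
We claim that
\begin{equation}\label{ideal}
Ra^\La(M\circ R(ni))=Ru_1(M\ot R(ni)).
\end{equation}
Indeed, $a^\La$ commutes with $\tau_\om$ whenever $\om(1)=1$. Let $\om$ be a shuffle. If the strand that it brings to the first position comes from $M$, then $a^\La$ kills $\tau_\om(M\ot R(ni))$. Otherwise we may take $\tau_\om=\tau_{\om'}\tau_1\cdots\tau_N$ with $\om'(1)=1$, and then $a^\La\tau_\om1_{\nu,ni}=\tau_{\om'}u_1$.

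\begin{proposition}\label{ses}
The module $\F_i^\La M$ is finite dimensional, and there is an exact sequence, natural in $M$,
$$0\to(R(i)\circ M)\{d\}\xrightarrow{\ \Phi\ }M\circ R(i)\to\F_i^\La M\to0.$$
\end{proposition}

\begin{proof}
Write $R(i)=\C[t]$. The Mackey filtration of $\Res_{i,\nu}(M\circ R(i))$ has two layers. In the submodule, the first strand comes from $M$. The quotient is $(R(i)\ot M)\{-i\cdot\nu\}$. The central element $x_1^{\La_i}$ of $R(i)\ot R(\nu)$ kills the submodule, so multiplication by it factors through the quotient. Thus $f\ot m\mapsto u_1(m\ot f)$ is $R(i)\ot R(\nu)$-linear. Let $\Phi$ be the induced map. By \eqref{ideal}, its cokernel is $C=\F_i^\La M$.

Let $t$ act on $R(i)\circ M$ and $M\circ R(i)$ by right multiplication on $R(i)$. Both are free $\C[t]$-modules of rank $(N+1)\dim M$, so $\Phi$ is a square matrix over $\C[t]$. Now $C/(t-1)C$ is a finite dimensional ungraded $R^\La(\nu+i)$-module. It is generated by the image of $M\ot1$, on which $x_{N+1}$ acts as $1$. By Lemma \ref{nil} it is zero. Hence $\det\Phi$ does not vanish at $t=1$. So $\Phi$ is injective and $C$ is finite dimensional.
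\end{proof}

\begin{corollary}\label{exact}
The algebras $R^\La(\nu)$ are finite dimensional. The functors $\E_{in}^\La$ and $\F_{in}^\La$ are exact and preserve projectives.
\end{corollary}

\begin{proof}
The first claim follows by induction from $R^\La(\nu)=\bigoplus_i\F_i^\La R^\La(\nu-i)$ for $\nu\neq0$. The first two terms of the sequence are exact in $M$. By the snake lemma, $\F_i^\La$ is exact on finite dimensional modules. So $R^\La(\nu+i)1_{\nu,i}$ is a projective right $R^\La(\nu)$-module. Applying $\psi$ shows that $\E_i^\La$ preserves projectives. It is clear that $\E_i^\La$ is exact and that $\F_i^\La$ preserves projectives. Finally, $\E_{in}^\La$ and $\F_{in}^\La$ are summands of $(\E_i^\La)^n$ and $(\F_i^\La)^n$.
\end{proof}

\begin{proposition}\label{filt}
For $(i,n)\in\II$, the module $M\circ P_{i,n}$ has a filtration with layers
$$(P_{i,a}\circ\F_{ib}^\La M)\{ad\},\qquad a+b=n.$$
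\end{proposition}

\begin{proof}
For $n=1$ this is Proposition \ref{ses}, so let $i\in I^0$. The module $X=M\circ R(ni)$ carries a commuting right action of $S_n$. Let $u_a$ be the diagram that moves the first $a$ strands of $R(ni)$ to the left across those of $M$, followed by $(x_1\cdots x_a)^{\La_i}$. Since $i\notin I^+$, dots and crossings slide through it with no correction in \eqref{R2} or \eqref{R3}:
\begin{equation}\label{slide}
u_a(g\ot y\ot z)=(y\ot g\ot z)u_a\qquad(g\in R(\nu),\ y\in R(ai),\ z\in R(bi)).
\end{equation}
Also $u_{a+1}=(1_{ai}\ot u_1)u_a$. So the $S_n$-stable submodules $X_a=Ru_a(M\ot R(ni))$ form a chain $X=X_0\supset\dots\supset X_n\supset X_{n+1}:=0$.

By \eqref{slide}, the formula $(y\ot m\ot z)\ot\om\mapsto u_a(m\ot(y\ot z)\om)$ defines an $S_n$-equivariant surjection
$$\big(R(ai)\circ M\circ R(bi)\big)\ot_{S_a\times S_b}\C[S_n]\,\{ad\}\longrightarrow X_a.$$
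By \eqref{ideal} and the formula for $u_{a+1}$, it descends to a surjection
\begin{equation}\label{layer}
\big(R(ai)\circ(\F_i^\La)^bM\big)\ot_{S_a\times S_b}\C[S_n]\,\{ad\}\longrightarrow X_a/X_{a+1}.
\end{equation}
On the other hand, apply Proposition \ref{ses} $n$ times to $X=M\circ R(i)\circ\dots\circ R(i)$. The shift $d$ is the same at every step, because $a_{ii}=0$. We get
$$\Dim X=\sum_{a+b=n}\binom na q^{ad}\Dim\big(R(ai)\circ(\F_i^\La)^bM\big).$$
So every map \eqref{layer} is bijective. Multiplying on the right by $e_{i,n}$ proves the proposition.
\end{proof}

\subsection{The module $V(\La)$}\

Identify $U^-$ with $K$ by $\Ga$. Put $K^\La=K_0(R^\La)_{\Q(q)}=\bigoplus_\nu\Q(q)\ot_\A K_0(R^\La(\nu))$. The map $\vp:U^-\to K^\La$, $[P]\mapsto[P^\La]$, is onto, since the nonzero $Y(b)^\La$ are the indecomposable projective $R^\La$-modules up to shift. It satisfies $\vp(xF_{in})=\F_{in}^\La\vp(x)$.

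Let $q^h$ act by $q^{(\La-\nu)(h)}$ on the weight $\nu$ parts of $U^-$ and $K^\La$. Define operators on $U^-$ by
\begin{align*}
\ff_{in}(x)&=q^{-n(\La_i-i\cdot\nu)}\,xF_{in}&&(|x|=\nu),\\
\tilde l_{in}(x)&=q^{n(2\La_i-i\cdot\nu)}\,l_{in}(x)&&(|x|=\nu+ni).
\end{align*}
Define $\ee_{in}$ recursively by $\ee_{i0}=1$ and
\begin{equation}\label{edef}
r_{in}=\sum_{a+b=n}\ee_{ib}\,\tilde l_{ia}.
\end{equation}

\begin{lemma}\label{ops}\
\begin{itemize}
\item[(1)] We have $\vp\,\ee_{in}=\E_{in}^\La\,\vp$.
\item[(2)] The operators $\ee_{in}$ and $\ff_{jm}$ satisfy \eqref{comm}.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $|x|=\nu+ni$, and let $M$ be a simple $R^\La(\nu)$-module. For a projective $R^\La$-module $P$, the definitions give $(P,\F_{ib}^\La M)=(\E_{ib}^\La P,M)$. Pair $x$ with the filtration of Proposition \ref{filt} and use \eqref{adj}. This gives
$$(\vp\,r_{in}x,M)=\sum_{a+b=n}q^{ad}\,(\E_{ib}^\La\,\vp\,l_{ia}x,M).$$
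Here $q^{ad}l_{ia}x=\tilde l_{ia}x$, because $ab=0$ or $a_{ii}=0$. Pairing with simple modules separates the elements of $K^\La$, so $\vp\,r_{in}=\sum\E_{ib}^\La\,\vp\,\tilde l_{ia}$. Compare with \eqref{edef} and use induction on $n$.

(2) We apply $r_{in}$ and $l_{in}$ to $xF_{jm}$, using
$$\rho(xF_{jm})=\sum\sum_{a+b=m}q^{-a\,j\cdot|x''|}\,x'F_{ja}\ot x''F_{jb}.$$
If $i\ne j$, then $r_{in}(xF_{jm})=q^{-nma_{ij}}r_{in}(x)F_{jm}$ and $l_{in}(xF_{jm})=l_{in}(x)F_{jm}$. So $\ff_{jm}$ commutes with every $r_{in}$ and $\tilde l_{in}$, and hence with $\ee_{in}$.

Let $i=j$ and $|x|=\nu$. Since $\{yF_{ip},F_{in}\}=\ep_p\{y,F_{i,n-p}\}$, we get
\begin{align*}
r_{in}(xF_{im})&=\sum_p\ep_p\,q^{-(n-p)(m-p)a_{ii}}\,r_{i,n-p}(x)F_{i,m-p},\\
l_{in}(xF_{im})&=\sum_p\ep_p\,q^{-p\,i\cdot\nu}\,l_{i,n-p}(x)F_{i,m-p},
\end{align*}
where $0\le p\le\min(n,m)$. Here and below we use that $n=m=1$ unless $a_{ii}=0$. After rescaling, these formulas become
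$$r_{in}\ff_{im}=\sum_p\ep_pK_i^{-p}\,\ff_{i,m-p}\,r_{i,n-p},\qquad\tilde l_{in}\ff_{im}=\sum_p\ep_pK_i^{p}\,\ff_{i,m-p}\,\tilde l_{i,n-p}.$$
If $i\notin I^0$, then $\ee_i=r_i-\tilde l_i$, and $[\ee_i,\ff_i]=\ep_1(K_i^{-1}-K_i)=\gamma_1$. If $i\in I^0$, then $K_i$ commutes with all these operators. Form the series $r(u)=\sum_{n\ge0}r_{in}u^n$, and likewise $\tilde l(u)$, $\ee(u)$ and $\ff(v)$. Then
$$r(u)\ff(v)=\ep(K_i^{-1}uv)\,\ff(v)r(u),\qquad\tilde l(u)\ff(v)=\ep(K_iuv)\,\ff(v)\tilde l(u).$$
Since $\ee(u)=r(u)\tilde l(u)^{-1}$, the relation \eqref{comm} follows.
\end{proof}

\begin{theorem}\label{C}
On the weight $\nu$ part of $K_0(R^\La)_{\Q(q)}$, let $E_{in}$, $F_{in}$ and $q^h$ act by
$$\E_{in}^\La,\qquad q^{-n(\La-\nu)(h_i)}\F_{in}^\La,\qquad q^{(\La-\nu)(h)}.$$
This makes $K_0(R^\La)_{\Q(q)}$ a $U$-module isomorphic to $V(\La)$.
\end{theorem}

\begin{proof}
The surjection $\vp$ carries $\ee_{in}$, $\ff_{in}$, $q^h$ to the three operators in the statement. We construct a similar surjection onto $V(\La)$ and compare kernels.

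Let $\sigma$ be the anti-automorphism of $U^-$ fixing the generators. Put
$$\pi(x)=q^{\kappa(|x|)}\sigma(x)v_\La,\qquad\kappa(\nu)=\sum_i\nu_i\Big(\La_i+\frac{a_{ii}}2\Big)-\frac{\nu\cdot\nu}2.$$
For $(i,n)\in\II$ we have $\kappa(\nu+ni)-\kappa(\nu)=n(\La_i-i\cdot\nu)$, so $\pi\ff_{in}=F_{in}\pi$. Clearly $\pi$ commutes with $q^h$. The $\ff_{jm}$ generate $U^-$ from $1$, and $\ee_{in}(1)=0$. So Lemma \ref{ops}(2) and induction on the height give $\pi\ee_{in}=E_{in}\pi$.

Thus $\ker\vp$ and $\ker\pi$ are both graded by weight, stable under all $\ee_{in}$ and $\ff_{in}$, and zero in weight $0$. In particular $\pi(\ker\vp)$ is a proper submodule of $V(\La)$, so $\ker\vp\subset\ker\pi$.

Conversely, let $x\in\ker\pi$ have weight $\nu$. For every word $\ww$ of weight $\nu$,
$$(P_\ww^\La,\vp(x))=\E^\La_{i_1n_1}\cdots\E^\La_{i_tn_t}\vp(x)=\vp(\ee_{i_1n_1}\cdots\ee_{i_tn_t}x)=0,$$
where the weight $0$ part of $K^\La$ is identified with $\Q(q)$. The $[P_\ww^\La]$ span $K^\La$, so it suffices to show that the form on $K^\La$ is nondegenerate. Since $Y(b)$ is self-dual,
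$$(Y(b)^\La,Y(b')^\La)=\Dim\HOM(Y(b),Y(b')^\La).$$
The last space is a quotient of $\HOM(Y(b),Y(b'))$. By \eqref{pos}, the Gram matrix of the nonzero $Y(b)^\La$ is congruent to the identity modulo $q$. Hence $\vp(x)=0$.

So $\ker\vp=\ker\pi$, and $\vp(x)\mapsto\pi(x)$ is a bijection $K^\La\to V(\La)$ that carries the given operators to $E_{in}$, $F_{in}$ and $q^h$. In particular they satisfy all the relations of $U$.
\end{proof}

\end{document}
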